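# Transmission eigenvalues of thinly coated obstacles: all eigenvalues, all orders, both signs of the contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cakoni, Chaulet and Haddar expanded the first transmission eigenvalue of a planar Dirichlet obstacle, coated by a layer of thickness $\delta$ and index $n<1$, with error $O(\delta^3)$. We prove expansions to every order at every positive Laplace eigenvalue, simple or multiple. They hold in any dimension, for variable thickness, for Dirichlet and Neumann obstacles, and for both signs of $n-1$. We compute the first term that depends on $n$. We also determine the whole limiting spectrum, which contains a half-line.

## 1. Introduction and results

### Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected domain with $C^\infty$ boundary $\Gamma$ and outer normal $\nu$. Let $0<g\in C^\infty(\Gamma)$. Near $\Gamma$ we use the coordinates
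$$(y,s)\longmapsto y-\delta s\,g(y)\nu(y),\qquad y\in\Gamma .$$
The layer is $L=\{0<s<1\}$ and the obstacle is $D=\Omega\setminus\overline L$. A number $\lambda\in\mathbb C$ is a *transmission eigenvalue* if
$$
\begin{gathered}
\Delta v+\lambda v=0\ \text{ in }\Omega,\qquad \Delta w+\lambda nw=0\ \text{ in }L,\\
w=v,\quad \partial_\nu w=\partial_\nu v\ \text{ on }\Gamma,\qquad Bw=0\ \text{ on }\partial D
\end{gathered}
$$
has a nonzero solution $(v,w)\in L^2(\Omega)\times L^2(L)$ with $w-v\in H^2(L)$. Here $B$ is the Dirichlet condition, for which we set $\beta=-1$, or the Neumann condition, for which we set $\beta=1$. Multiplicity means algebraic multiplicity for the operator $T$ of Section 2.

The index $n$ is real and measurable, and may depend on $\delta$. Put $q=1-n$. We always assume:

**(H)** There are $c_0>0$, $\theta\in(0,1]$ and $\kappa\in\{\pm1\}$, independent of $\delta$, such that $c_0\le n\le1/c_0$ in $L$ and $\kappa q\ge c_0$ in $L^\circ=\{0<s<\theta\}$.

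Thus $q$ may vanish or change sign in the inner part of the layer. For complete expansions we also assume:

**(S)** $n=\mathfrak n(y,\delta)(s)$, where $\mathfrak n\in C^\infty(\Gamma\times[0,\delta_0];L^\infty(0,1))$. We write $n_0(y,s)=\mathfrak n(y,0)(s)$.

This covers the restriction to $L$ of a fixed smooth function, as well as multilayer coatings with jumps in $s$.

Let $A$ be $-\Delta$ on $\Omega$ with the boundary condition $B$, and let $\mu_1\le\mu_2\le\cdots$ be its positive eigenvalues. Let $\mu_j(\delta)$ be the corresponding eigenvalues of $D$. The domain $D$ is the image of $\Omega$ under a map $\mathrm{id}+\delta X$ with $X$ smooth. By Rellich–Kato theory [8, Ch. VII], each $\mu_j(\delta)$ is therefore analytic for small $\delta\ge0$. Moreover, one can choose real orthonormal eigenfunctions $\phi_j^\delta$ on $D$ whose pull-backs converge in $L^2$ to orthonormal eigenfunctions $\phi_j$ of $A$. We fix this choice.

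### Previous results

For a Dirichlet obstacle and $n<1$, existence of infinitely many positive transmission eigenvalues is due to Cakoni, Cossonnière and Haddar [2]. Lakshtanov and Vainberg [3] proved discreteness in $\mathbb C\setminus\{0\}$ for smooth $n$ with $n\ne1$ on $\Gamma$, for either boundary condition.

The best thin-layer result for this problem that I know of is that of Cakoni, Chaulet and Haddar [1]. Take a Dirichlet obstacle, $d=2$, $g\equiv1$, and smooth $n$ with $0<n_*<n<n^*<1$. They prove that the **first** positive transmission eigenvalue equals
$$\mu_1+\delta\lambda_1+\delta^2\lambda_2+O(\delta^3),$$
with explicit $\lambda_1,\lambda_2$ that do not depend on $n$. They give a formal recursion at simple eigenvalues and remark that their argument could in principle be iterated. Their proof uses a Max–Min principle, which they note is lost for higher eigenvalues, for $n>1$, and for Neumann obstacles.

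For the related problem with a penetrable core, Boujlida, Haddar and Khenissi [5, 6] justify expansions of simple eigenvalues up to order one or two.

### New results

Define the half-line
$$\Sigma=\beta\kappa\,(0,\infty).$$
There are two cases.

* In the **isolated case** $\Sigma=(-\infty,0)$. This means a Dirichlet obstacle with $n<1$ near $\Gamma$, or a Neumann obstacle with $n>1$ near $\Gamma$.
* In the **embedded case** $\Sigma=(0,\infty)$. This covers the other two combinations.

**Theorem 1 (complete expansions).** Assume (H) and (S). For every $j\ge1$ there are real numbers $c_{j,k}$ and, for small $\delta$, transmission eigenvalues $\tau_j(\delta)$ such that, for every $N$,
$$\tau_j(\delta)=\mu_j+\sum_{k=1}^{N-1}c_{j,k}\delta^k+O(\delta^N).$$
For fixed $J$ and small $\delta$, no eigenvalue occurs among $\tau_1,\dots,\tau_J$ more often than its multiplicity. In the isolated case, $\tau_j$ is the $j$-th positive transmission eigenvalue.

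The coefficients are given by the recursion in Section 6. Let $\mu>0$ be an eigenvalue of $A$ and let $I=\{j:\mu_j=\mu\}$.

**(D)** For a Dirichlet obstacle, the $\tau_j$ with $j\in I$ agree up to $O(\delta^4)$ with the ordered eigenvalues of $\operatorname{diag}(\mu_j(\delta))_{j\in I}+\delta^3\mathcal N$, where
$$\mathcal N_{ik}=\mu\int_\Gamma g^3\Big(\int_0^1(n_0-1)(1-s)^2\,ds\Big)\partial_\nu\phi_i\,\partial_\nu\phi_k .$$

**(N)** For a Neumann obstacle, the $c_{j,1}$ with $j\in I$ are the ordered eigenvalues of the matrix
$$\Big(\int_\Gamma g\,\big(\mu\bar n\,\phi_i\phi_k-\nabla_\Gamma\phi_i\cdot\nabla_\Gamma\phi_k\big)\Big)_{i,k\in I},\qquad \bar n=\int_0^1n_0\,ds .$$

For example, if $n$ is constant and $\mu_j$ is a simple Dirichlet eigenvalue, then
$$\tau_j(\delta)=\mu_j(\delta)+\frac{n-1}{3}\,\mu_j\,\delta^3\int_\Gamma g^3|\partial_\nu\phi_j|^2+O(\delta^4).$$
In particular, the three terms found in [1] form the Taylor polynomial of $\mu_1(\delta)$.

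**Theorem 2 (the rest of the spectrum).** Assume (H) and (S). Fix a compact set $K\subset\mathbb C\setminus\{0\}$, an integer $N\ge1$ and $\eta>0$.

**(a)** For small $\delta$, let $\lambda\in K$ be a transmission eigenvalue at distance at least $\delta^N$ from every $\tau_j$ with $\mu_j\in K$. Then $\lambda$ lies in $\Sigma$ and is semisimple, and its eigenfunctions satisfy $\|v\|_{L^2(D)}\le\eta\|(v,w)\|_{L^2\times L^2}$.

**(b)** For small $\delta$, all transmission eigenvalues in $K$ are real and semisimple, except possibly for a Dirichlet obstacle with $\kappa=-1$. In that case their imaginary parts are $O(\delta^N)$.

**(c)** For every $\lambda\in\Sigma$, the distance from $\lambda$ to the set of real transmission eigenvalues tends to $0$ as $\delta\to0$.

So the limit of the nonzero spectrum is exactly $\{\mu_j\}\cup\Sigma$. In particular, the statement of [1] about the first eigenvalue is false for $n>1$, because the infimum of the positive eigenvalues tends to $0$. The expansions of Theorem 1 nevertheless survive inside this dense spectrum.

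**Theorem 3 (measurable index).** Assume only (H). Let $\alpha=3$ for a Dirichlet obstacle and $\alpha=1$ for a Neumann obstacle. In the isolated case, the $j$-th positive transmission eigenvalue equals $\mu_j(\delta)+O(\delta^\alpha)$. In the embedded case there are transmission eigenvalues $\mu_j(\delta)+O(\delta^{\alpha/2})$, with multiplicities respected as in Theorem 1.

Constants may depend on $j$ and $K$. I do not decide whether nonreal eigenvalues actually occur in the exceptional case of Theorem 2(b).

### Method

We replace the Max–Min principle by an indefinite inner product, which also appears in [4]. After finitely many approximate eigenfunctions are removed, the remaining spectrum is of definite type, uniformly in $\delta$. This notion is that of Langer, Markus and Matsaev [7], and we prove the uniform estimates that we need. In the embedded case there is no spectral gap, and a weak-type inequality supplies the contours for a perturbation argument. The ansatz of Section 6 is a matrix version of the one in [1].

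We write $\|\cdot\|_E$ for the norm of $L^2(E)$. Constants $C$ do not depend on $\delta$.

## 2. The operator

Let $\mathcal H=L^2(\Omega)\times L^2(L)$. For $x=(v,w)\in\mathcal H$ we always write $u=w-v$ on $L$. Define
$$[x,x']=\int_\Omega v\overline{v'}-\int_Ln\,w\overline{w'},\qquad Tx=(-\Delta v,\,-n^{-1}\Delta w),$$
$$\operatorname{dom}T=\{x:\ \Delta v\in L^2(\Omega),\ u\in H^2(L),\ u=\partial_\nu u=0\text{ on }\Gamma,\ Bw=0\text{ on }\partial D\}.$$
The last condition makes sense because $v\in H^2_{\rm loc}(\Omega)$. The eigenvalues of $T$ are the transmission eigenvalues. Put
$$\mathcal E(x)=\|\nabla v\|_D^2+\|\nabla u\|_L^2 .$$

**Lemma 4.** The operator $T$ is self-adjoint with respect to $[\cdot,\cdot]$, and $T-\lambda$ is Fredholm of index zero for $\lambda\neq0$. For $x\in\operatorname{dom}T$,
$$\big|[Tx,x]-\beta\mathcal E(x)\big|\le C\|Tx\|\big(\|v\|_D+\|u\|_L\big).\tag{1}$$
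In the Neumann case we also have, for $\psi\in C^\infty(\overline\Omega)$,
$$[Tx,(\psi,\psi)]=\int_D\nabla v\cdot\nabla\bar\psi-\int_L\nabla u\cdot\nabla\bar\psi.\tag{2}$$

*Proof.* The space $C^\infty(\overline\Omega)$ is dense in $\{v\in L^2:\Delta v\in L^2\}$ for the graph norm [9, Ch. 2, §6]. Using a cutoff, we can approximate $v$ while leaving it unchanged near $\overline D$, and keep $u$ fixed. So in proving symmetry, (1) and (2), we may assume that $v\in H^2(\Omega)$.

Green's formula then gives
$$[Tx,x']=\int_\Omega\nabla v\cdot\nabla\overline{v'}-\int_L\nabla w\cdot\nabla\overline{w'}$$
for two such elements of $\operatorname{dom}T$. In the Neumann case it also holds for $x'=(\psi,\psi)$. This proves symmetry and (2).

In the Dirichlet case, extend $u$ by $-v$ on $D$. Then $u\in H^1_0(\Omega)$ and
$$[Tx,x]=\|\nabla v\|_\Omega^2-\|\nabla(v+u)\|_\Omega^2=-\mathcal E(x)+2\operatorname{Re}\int_\Omega\Delta v\,\bar u .$$
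In the Neumann case,
$$[Tx,x]=\mathcal E(x)-2\operatorname{Re}\int_L\nabla w\cdot\nabla\bar u=\mathcal E(x)+2\operatorname{Re}\int_L\Delta w\,\bar u .$$
These identities give (1).

*Self-adjointness.* Suppose that $[Tx,x']=[x,z]$ for all $x\in\operatorname{dom}T$. Compactly supported test pairs give $z=(-\Delta v',-n^{-1}\Delta w')$.

Next test with $(\psi,\psi)$, where $\psi\in C_c^\infty(\mathbb R^d\setminus\overline D)$. This shows that $u'$, extended by zero outside $\Omega$, has an $L^2$ Laplacian across $\Gamma$. Hence $u'$ is $H^2$ near $\Gamma$ and has zero Cauchy data there.

Finally, let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\overline D$. Test with $(0,\chi\psi)$, where $\psi$ is in the domain of the self-adjoint Laplacian on $L$ with condition $B$. This shows that $\chi w'$ belongs to that domain. So $x'\in\operatorname{dom}T$. Thus $T$ is self-adjoint, and in particular closed.

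*Fredholm property.* Fix $\delta$ and $\lambda\ne0$. Suppose that $\|x_k\|=1$, $x_k\rightharpoonup0$ and $(T-\lambda)x_k\to0$. By the closed graph theorem $u_k$ is bounded in $H^2(L)$, and $v_k$ is bounded in $H^2_{\rm loc}(\Omega)$. By compactness, $\mathcal E(x_k)$, $\|u_k\|_L$ and $\|v_k\|_{\Omega\setminus L^\circ}$ tend to $0$. Now (1) gives $[x_k,x_k]\to0$, whereas
$$[x_k,x_k]=\int_{L^\circ}q|v_k|^2+o(1).$$
By (H), $x_k\to0$, a contradiction.

Hence $T-\lambda$ has finite-dimensional kernel and closed range. The $[\cdot,\cdot]$-annihilator of its range is $\ker(T-\bar\lambda)$, which is the complex conjugate of $\ker(T-\lambda)$. So the index is zero. ∎

We shall use the following consequence of symmetry.

**(R)** *An eigenvalue all of whose eigenvectors satisfy $[x,x]\ne0$ is real and semisimple.*

Indeed, $\lambda[x,x]=[Tx,x]$ is real. If an eigenvector had the form $x=(T-\lambda)z$, then $[x,x]=[z,(T-\lambda)x]=0$.

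## 3. The limit $\delta\to0$

**Lemma 5.** Let $\lambda\in\mathbb C$. Along a sequence $\delta\to0$, let $x=x_\delta\in\operatorname{dom}T$ satisfy $\|x\|=1$ and $\|(T-\lambda)x\|\to0$. Then, along a subsequence, there is $\phi\in\ker(A-\lambda)$ such that $\|v-\phi\|_D\to0$, $v\rightharpoonup\phi$ in $L^2(\Omega)$, and
$$[x,x]=\|\phi\|_\Omega^2+\int_{L^\circ}q|v|^2+o(1),\qquad 1=\|\phi\|_\Omega^2+2\|v\|_{L^\circ}^2+o(1).\tag{3}$$
If $\phi=0$, then $\liminf\kappa[x,x]\ge c_0/2$ and $\lambda\in\Sigma\cup\{0\}$.

*Proof.* By (1), $\mathcal E(x)\le C$. Since $u=0$ on $\Gamma$, we get $\|u\|_L\le C\delta\|\nabla u\|_L\to0$.

The domains $D$ are uniformly smooth, so $v|_D$ has extensions $\tilde v$ that are bounded in $H^1(\Omega)$. In the Dirichlet case take $\tilde v=-u\in H_0^1(\Omega)$. Along a subsequence, $\tilde v\to\phi$ weakly in $H^1$ and strongly in $L^2$. Since $|L|\to0$, also $v\rightharpoonup\phi$, and so $-\Delta\phi=\lambda\phi$.

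In the Dirichlet case $\phi\in H_0^1(\Omega)$. In the Neumann case, passing to the limit in (2) gives $\int\nabla\phi\cdot\nabla\bar\psi=\lambda\int\phi\bar\psi$. In both cases $\phi\in\ker(A-\lambda)$.

To obtain (3) it remains to show that $\|v\|_{L\setminus L^\circ}\to0$. For $r<1$ and $\eta>0$, concentric balls satisfy
$$\|f\|_{B_r}\le\eta\|f\|_{B_1}+C_{r,\eta}\big(\|f\|_{B_{1/2}}+\|\Delta f\|_{B_1}\big).$$
Otherwise, interior regularity and compactness would produce a nonzero harmonic function on $B_1$ that vanishes on $B_{1/2}$.

Let $r_0=2\max g$ and $r_1=\theta\min g$. Take the balls of radius $r_0\delta$ centred at the points of a maximal $r_1\delta/2$-separated subset of $\{z\in\Omega:\operatorname{dist}(z,\Gamma)=r_0\delta\}$. They lie in $\Omega$ and have bounded overlap. The concentric balls of radius $(r_0-r_1/2)\delta$ cover $L\setminus L^\circ$. Those of radius $r_0\delta/2$ lie in
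$$D'=D\cap\{\operatorname{dist}(\cdot,\Gamma)<2r_0\delta\}.$$
Rescaling the inequality and summing its square over the balls gives
$$\|v\|_{L\setminus L^\circ}\le C\eta+C_\eta\big(\|v\|_{D'}+\delta^2\|\Delta v\|_\Omega\big).$$
The bracket tends to $0$, because $|D'|\to0$ and $\tilde v$ converges in $L^2$. This proves (3).

If $\phi=0$, then (3) and (H) give the lower bound for $\kappa[x,x]$. Moreover, (1) gives $\lambda[x,x]=\beta\mathcal E(x)+o(1)$. Hence $\beta\kappa\lambda\in[0,\infty)$. ∎

Taking $\lambda=i$ shows that $T-i$ is injective, hence invertible, for small $\delta$. By the analytic Fredholm theorem, the spectrum of $T$ in $\mathbb C\setminus\{0\}$ then consists of isolated eigenvalues of finite multiplicity.

## 4. From quasimodes to eigenvalues

Fix a real $\mu\neq0$, and let $m=\dim\ker(A-\mu)\ge0$. Renumber the chosen basis of this kernel as $\phi_1,\dots,\phi_m$. For a linear map $\Phi:\mathbb C^m\to\mathcal H$ with columns $\Phi_i$, write $\Phi^+x=([x,\Phi_i])_{i=1}^m$.

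A family $\Phi=\Phi_\delta:\mathbb C^m\to\operatorname{dom}T$ is a *quasimode of accuracy $\varepsilon$*, where $0<\varepsilon=\varepsilon(\delta)\to0$, if
$$\|\Phi_i-(\phi_i,0)\|\to0,\qquad \|T\Phi-\Phi M\|\le C\varepsilon$$
for some matrices $M=M(\delta)\to\mu\,\mathrm{Id}$. Then $G=\Phi^+\Phi\to\mathrm{Id}$, and the matrix
$$H=G^{-1/2}(\Phi^+T\Phi)G^{-1/2}=G^{1/2}MG^{-1/2}+O(\varepsilon)\tag{4}$$
is Hermitian. Let $h_1\le\dots\le h_m$ be its eigenvalues.

**Proposition 6.** Given such a quasimode, there are $\rho,C>0$ such that the following holds for small $\delta$.

**(i)** If $\mu\notin\Sigma$, then $T$ has exactly $m$ eigenvalues in $|\lambda-\mu|\le\rho$, counted with multiplicity. They equal $h_i+O(\varepsilon^2)$. Their eigenvectors satisfy $[x,x]>0$, so these eigenvalues are real and semisimple.

**(ii)** If $\mu\in\Sigma$, then $T$ has eigenvalues $h_i+O(\varepsilon)$, $1\le i\le m$, none listed more often than its multiplicity.

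**(iii)** Let $\mu\in\Sigma$ and $m=0$. If $\|(T-\mu)x\|\le\eta\|x\|$ for some $x\ne0$ and $\eta\le1/C$, then $T$ has a real eigenvalue within $C\eta$ of $\mu$.

The proof uses a classical inequality. For every finite complex measure $\mathfrak m$ on $\mathbb R$ and every $r>0$,
$$\Big|\Big\{a\in\mathbb R:\ \sup_{b\ne0}\Big|\int\frac{d\mathfrak m(z)}{z-a-ib}\Big|>r\Big\}\Big|\le\frac{C\,|\mathfrak m|(\mathbb R)}{r}.\tag{5}$$
For an $L^1$ density, the supremum is controlled by the Hardy–Littlewood maximal function and the maximal Hilbert transform. Both are of weak type $(1,1)$ [10, Chs. I–II]. For a measure, convolve with a Poisson kernel and let its width decrease to zero.

*Proof.* **Step 1: block decomposition.** Replace $\Phi$ by $\Phi G^{-1/2}$, so that $\Phi^+\Phi=\mathrm{Id}$. Let $R=T\Phi-\Phi H$. Then $\Phi^+R=0$ and $\|R\|\le C\varepsilon$.

Decompose $\mathcal H=\Phi\mathbb C^m\dotplus\ker\Phi^+$. The two projections are uniformly bounded. By symmetry, $T=T_1$, where
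$$T_t=\begin{pmatrix}H&tR^+\\ tR&T'\end{pmatrix},\qquad T'=(T-\Phi R^+)\big|_{\ker\Phi^+\cap\operatorname{dom}T}.$$
The operator $T'$ is symmetric for $[\cdot,\cdot]$. Since $T_t-T$ is bounded and of finite rank, $T_t-\lambda$ and $T'-\lambda$ are Fredholm of index zero for $\lambda\ne0$.

Put $S(\lambda)=R^+(T'-\lambda)^{-1}R$. By the Schur complement formula, $T_t-\lambda$ is invertible for all $t\in[0,1]$ if
$$T'-\lambda\ \text{ is invertible}\quad\text{and}\quad\|S(\lambda)\|<\operatorname{dist}(\lambda,\operatorname{spec}H).\tag{6}$$
Suppose that (6) holds on the boundary of a finite union $U$ of open rectangles with $0\notin\overline U$. Riesz projections depend continuously on $t$. Hence, *in each component of $U$, the number of eigenvalues of $T$ equals that of $H$ plus that of $T'$*.

Finally, suppose that unit vectors $x\in\operatorname{dom}T'$ satisfy $(T'-\mu)x\to0$ along a sequence $\delta\to0$. Then Lemma 5 applies, and $\Phi^+x=0$ forces $\phi=0$. Therefore
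$$\mu\in\Sigma\quad\text{and}\quad\liminf\kappa[x,x]\ge c_0/2.\tag{7}$$

**Step 2: proof of (i).** If $\mu\notin\Sigma$, no such sequence exists. So $(T'-\lambda)^{-1}$ is uniformly bounded on a fixed disc $|\lambda-\mu|\le\rho$, and $\|S(\lambda)\|\le C\varepsilon^2$ there.

Let $U$ be the union of the squares of half-side $2C\varepsilon^2$ centred at the $h_i$. Then (6) holds on the disc outside $U$. This gives the number and the location of the eigenvalues.

An eigenvector has the form $x=\Phi c-(T'-\lambda)^{-1}Rc$ with $c\neq0$. Hence $[x,x]=(1+O(\varepsilon^2))|c|^2>0$.

**Step 3: the resolvent of $T'$ when $\mu\in\Sigma$.** By (7) there is $a>0$ such that, for small $\delta$, the inequality $\|(T'-\mu)x\|\le a\|x\|$ implies $\kappa[x,x]\ge c_0\|x\|^2/4$. For all other $x$ we use $|[x,x]|\le C\|x\|^2$. Together these give
$$\|x\|^2\le C_1\kappa[x,x]+C_2\|(T'-\mu)x\|^2,\qquad x\in\operatorname{dom}T'.\tag{8}$$
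Fix $\rho<|\mu|$ with $4C_2\rho^2\le1$. For $|\lambda-\mu|\le\rho$ we get
$$\|x\|^2\le2C_1\kappa[x,x]+4C_2\|(T'-\lambda)x\|^2.\tag{9}$$
By symmetry, $|\operatorname{Im}\lambda|\,|[x,x]|\le C\|(T'-\lambda)x\|\,\|x\|$. Thus on this disc
$$\|(T'-\lambda)^{-1}\|\le C/|\operatorname{Im}\lambda|.\tag{10}$$

By the analytic Fredholm theorem, $T'$ has finitely many eigenvalues in the closed disc. By (9), the form $\kappa[\cdot,\cdot]$ is positive definite on each eigenspace. So the eigenvalues are real and semisimple, and distinct eigenspaces are $[\cdot,\cdot]$-orthogonal. Their span $\mathcal V$ therefore has a basis $(e_k)$, orthonormal for $\kappa[\cdot,\cdot]$, with $T'e_k=z_ke_k$.

We need bounds that do not depend on $\dim\mathcal V$. If $\mathcal V\neq0$, let $\gamma$ be the maximum of $\|x\|^2/(\kappa[x,x])$ on $\mathcal V\setminus\{0\}$. The operator $T'-\mu$ preserves $\mathcal V$, and has norm at most $\rho$ there for the inner product $\kappa[\cdot,\cdot]$. So (8) gives $\gamma\le C_1+C_2\rho^2\gamma$, and hence $\gamma\le2C_1$. This bound and its dual read
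$$\Big\|\sum_ka_ke_k\Big\|^2\le C\sum_k|a_k|^2,\qquad\sum_k|[x,e_k]|^2\le C\|x\|^2.\tag{11}$$

The range of $T'-z_k$ is $[\cdot,\cdot]$-orthogonal to its kernel, which identifies the residues of the resolvent. We obtain
$$(T'-\lambda)^{-1}=\kappa\sum_k\frac{[\,\cdot\,,e_k]\,e_k}{z_k-\lambda}+Q(\lambda),\tag{12}$$
with $Q$ holomorphic near the closed disc. By (10) and (11), $\|Q(\lambda)\|\le C/|\operatorname{Im}\lambda|$. On the boundary circle, $|(\lambda-\mu)^2-\rho^2|=2\rho|\operatorname{Im}\lambda|$. The maximum principle for $((\lambda-\mu)^2-\rho^2)Q(\lambda)$ therefore gives
$$\|Q(\lambda)\|\le C\qquad\text{for }|\lambda-\mu|\le\rho/2.\tag{13}$$

If $m=0$, then $T'=T$. Unless $\mu$ is itself an eigenvalue, (11)–(13) give $\|(T-\mu)^{-1}\|\le C+C/\operatorname{dist}(\mu,\{z_k\})$. This proves (iii).

**Step 4: proof of (ii).** Let $|\lambda-\mu|\le\rho/2$. By (12) and (13),
$$S(\lambda)_{il}=\kappa\sum_k\frac{[R_l,e_k][e_k,R_i]}{z_k-\lambda}+O(\varepsilon^2).$$
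By (11), the sum is the Cauchy transform of a measure of total variation $O(\varepsilon^2)$.

Apply (5) with $r=\varepsilon$ to each entry. We obtain a constant $C_3$ and a set $E\subset\mathbb R$, containing all the $z_k$, with $|E|\le C_3\varepsilon$ and
$$\|S(\lambda)\|<C_3\varepsilon\qquad\text{whenever }\operatorname{Re}\lambda\notin E .$$
After enlarging $C_3$, the same bound holds whenever $|\operatorname{Im}\lambda|\ge C_3\varepsilon$, by (10).

Choose $a_i^\pm\notin E$ with $C_3\varepsilon\le\pm(a_i^\pm-h_i)\le3C_3\varepsilon$, and let
$$U=\bigcup_{i=1}^m\{a_i^-<\operatorname{Re}\lambda<a_i^+,\ |\operatorname{Im}\lambda|<C_3\varepsilon\}.$$
Every point of $\partial U$ lies on a side of one of the rectangles, and has distance at least $C_3\varepsilon$ from $\operatorname{spec}H$. So (6) holds on $\partial U$. Each component of $U$ has diameter $O(\varepsilon)$ and contains at least as many eigenvalues of $T$ as of $H$. ∎

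## 5. Proof of Theorem 3

Fix an eigenvalue $\mu>0$ of $A$, with the numbering of Section 4, and put $\Lambda=\operatorname{diag}(\mu_i(\delta))$.

By uniform elliptic regularity, the $\phi_i^\delta$ have real extensions $\psi_i$ that are bounded in every $C^k(\overline\Omega)$. Consequently $\psi_i\to\phi_i$ in $C^2(\overline\Omega)$. The function $(\Delta+\mu_i(\delta))\psi_i$ vanishes on $D$, so it is $O(\delta^4)$ on $L$ by Taylor's formula.

The pairs $\Psi_i=(\psi_i,\psi_i|_L)$ belong to $\operatorname{dom}T$, and
$$T\Psi_i=\mu_i(\delta)\big(\Psi_i+(0,\,q\psi_i/n)\big)+O(\delta^4).\tag{14}$$
We have $\|\psi_i\|_L^2=O(\delta^\alpha)$, since $|L|=O(\delta)$ and, in the Dirichlet case, $\psi_i=O(\delta)$ on $L$. So $\Psi$ is a quasimode of accuracy $\delta^{\alpha/2}$. Moreover,
$$\Psi^+T\Psi=\Lambda,\qquad \Psi^+\Psi=\mathrm{Id}+\Big(\int_Lq\psi_i\psi_k\Big)_{i,k}.$$
Thus $h_i=\mu_i(\delta)+O(\delta^\alpha)$, and Proposition 6 gives the stated eigenvalues.

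It remains to show that no positive eigenvalue has been missed in the isolated case. By Lemma 5, bounded sequences of positive eigenvalues can accumulate only at the $\mu_j$ or at $0$. Near each $\mu_j$, Proposition 6(i) gives the exact count.

Suppose that positive eigenvalues $\lambda_\delta\to0$ have unit eigenvectors $x$. Lemma 5 gives $\phi\in\ker A$. In the Dirichlet case this means $\phi=0$. In the Neumann case $\phi$ is constant. Since $T(1,1)=0$, symmetry gives $[x,(1,1)]=0$, and again $\phi=0$.

Dividing (1) by $\lambda_\delta$ now gives
$$\beta[x,x]=\mathcal E(x)/\lambda_\delta+o(1).$$
Since $\beta=-\kappa$, this contradicts $\liminf\kappa[x,x]\ge c_0/2$. ∎

## 6. Proof of Theorem 1

### The recursion

Let $t=\delta gs$ be the distance to $\Gamma$. Then $\Delta=\partial_t^2+b_0(y,t)\partial_t+\Delta_t$, where $\Delta_t$ is the Laplacian of the parallel surface. In the variables $(y,s)$, the derivative $\partial_t$ becomes $(\delta g)^{-1}\partial_s$, and $\partial_y$ becomes $\partial_y-s g^{-1}(\partial_yg)\partial_s$. Hence
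$$\delta^2g^2\Delta=\partial_s^2+\delta b\,\partial_s+\delta^2P.\tag{15}$$
The function $b$ and the coefficients of the second-order operator $P$ are smooth up to $\delta=0$. At $\delta=0$, $P$ acts as $g^2\Delta_\Gamma$ on functions independent of $s$.

The normal to $\partial D$ is parallel to $\nabla(t-\delta g)$. So the Neumann condition takes the form $\partial_sW=\delta^2ZW$ at $s=1$. Here $Z$ is a vector field on $\Gamma$, smooth in $\delta$, with $Z|_{\delta=0}=g\nabla_\Gamma g\cdot\nabla_\Gamma$.

Fix $\mu$ as in Section 5. We seek formal series $V=\sum\delta^kV_k$, $W=\sum\delta^kW_k$ and $M=\sum\delta^kM_k$. The $V_k$ are rows of $m$ functions in $C^\infty(\overline\Omega)$, the $W_k$ are rows of $m$ functions in $C^\infty(\Gamma;W^{2,\infty}(0,1))$, and the $M_k$ are $m\times m$ matrices. With all coefficients expanded in $\delta$, the equations are
$$-\Delta V=VM\quad\text{in }\Omega,\tag{16}$$
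$$\partial_s^2W=-\delta b\,\partial_sW-\delta^2(PW+g^2\mathfrak n\,WM),\tag{17}$$
$$W=V,\qquad\partial_sW=-\delta g\,\partial_\nu V\qquad\text{at }s=0,\tag{18}$$
$$W=0\ \text{ (Dirichlet)}\quad\text{or}\quad\partial_sW=\delta^2ZW\ \text{ (Neumann)}\qquad\text{at }s=1.\tag{19}$$

Start with $V_0=(\phi_1,\dots,\phi_m)$, $M_0=\mu\,\mathrm{Id}$ and $W_0=V_0|_\Gamma$. At order $k\geq1$, equation (16) reads
$$(-\Delta-\mu)V_k=V_0M_k+\sum_{0<l<k}V_lM_{k-l}.\tag{20}$$
Suppose that the lower-order terms and the boundary data $BV_k$ are known. The Fredholm alternative then gives a unique $M_k$ and a unique smooth $V_k$ with entries orthogonal to $\ker(A-\mu)$.

At order $k$, the right side of (17) involves only $\partial_sW_l$ with $l\le k-1$, and $W_l,M_l$ with $l\le k-2$. So the recursion closes as follows.

* *Dirichlet step $k\ge1$.* Equations (17), (19) and the second condition in (18) determine $W_k$. The first condition in (18) gives $V_k|_\Gamma$. Then (20) gives $V_k$ and $M_k$.
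* *Neumann step $k\ge1$.* The derivative $\partial_sW_k$ is already known, starting from $\partial_sW_1=0$. Equations (17) and (19) at order $k+1$ determine $\partial_sW_{k+1}$. The second condition in (18) gives $\partial_\nu V_k$, and (20) gives $V_k$ and $M_k$. The first condition in (18) then fixes $W_k$.

### Justification

Fix $N$ and truncate the three series after the term $\delta^{N+1}$. Then (16)–(19) hold with errors $O(\delta^{N+2})$. The Dirichlet condition holds exactly. In the Neumann case we make (19) exact by adding to $W$ a term $(s-1)f(y)$, with $f=O(\delta^{N+2})$ in every $C^k(\Gamma)$. We then make (18) exact by adding to $V$ a smooth function of size $O(\delta^{N+1})$ in $C^2(\overline\Omega)$. By (15), the result $\Phi=(V,W)$ is a quasimode of accuracy $\delta^N$.

Its Gram matrix $G$ agrees up to $O(\delta^N)$ with a formal series $\hat G=\mathrm{Id}+\delta G_1+\cdots$ that does not depend on $N$. By (4), $H$ agrees up to $O(\delta^N)$ with the formal series
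$$\hat H=\hat G^{1/2}\Big(\sum_k\delta^kM_k\Big)\hat G^{-1/2}=\mu\,\mathrm{Id}+\delta M_1+\cdots .$$
Since $H$ is Hermitian for every $N$, all coefficients of $\hat H$ are Hermitian.

By Rellich's theorem [8, Ch. II, §6], the ordered eigenvalues of each truncation of $\hat H$ are analytic for small $\delta\ge0$. Ordered eigenvalues are Lipschitz functions of a Hermitian matrix, so the expansions for different truncations are consistent. This defines real coefficients $c_{j,k}$, with $c_{j,0}=\mu$.

Proposition 6 now gives eigenvalues
$$\tau_j^{(N)}=\sum_{k<N}c_{j,k}\delta^k+O(\delta^N).$$
In the isolated case, Section 5 identifies them with the ordered positive eigenvalues, so they do not depend on $N$.

In the embedded case, choose $\delta_N\downarrow0$ such that, for all $j$ in the cluster,
$$\Big|\tau_j^{(N)}-\sum_{l<k}c_{j,l}\delta^l\Big|\le(|c_{j,k}|+1)\delta^k\qquad(k<N,\ \delta\le\delta_N).$$
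Set $\tau_j=\tau_j^{(N)}$ for $\delta_{N+1}<\delta\le\delta_N$. This one choice has the expansion to every order.

### Formula (N)

At order two, (17) and (19) give
$$\partial_s^2W_2=-g^2(\Delta_\Gamma+\mu n_0)V_0,\qquad\partial_sW_2|_{s=1}=g\nabla_\Gamma g\cdot\nabla_\Gamma V_0 .$$
By (18), $\partial_\nu V_1=-\operatorname{div}_\Gamma(g\nabla_\Gamma V_0)-\mu g\bar nV_0$. Green's formula in (20) gives $M_1=-\int_\Gamma V_0^{\mathsf T}\partial_\nu V_1$. After an integration by parts on $\Gamma$, this is the stated matrix.

### Formula (D)

Here $W_0=0$ and $W_1=g(1-s)\partial_\nu V_0$. Since $\psi_i$ vanishes on $\partial D$ and converges to $\phi_i$ in $C^2$, we also have
$$\psi_i=\delta g(1-s)\partial_\nu\phi_i+o(\delta)\quad\text{uniformly on }L .$$
The volume element on $L$ is $\delta g(1+O(\delta))\,ds\,dy$.

Take $N=4$ and put $\Theta=\Psi^+\Phi$, so that $\Theta\to\mathrm{Id}$. Insert (14) in the identity $[T\Phi_k,\Psi_i]=[\Phi_k,T\Psi_i]$. Writing $w_k$ for the second component of $\Phi_k$, we get
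$$(\Theta M)_{ik}=\mu_i(\delta)\Big(\Theta_{ik}-\int_Lq\,w_k\psi_i\Big)+O(\delta^4).$$
Hence
$$\Theta M\Theta^{-1}=\Lambda+\delta^3\mathcal N+o(\delta^3).$$

Adding an arbitrary matrix $E$ to a Hermitian $m\times m$ matrix moves its eigenvalues, suitably matched, by at most $2m\|E\|$. This follows from the resolvent bound and continuity of the eigenvalues along $tE$, $0\le t\le1$. Apply this fact to the last formula and to (4). The ordered eigenvalues of $H$ and of $\Lambda+\delta^3\mathcal N$ then differ by $o(\delta^3)$. Both have expansions in integer powers of $\delta$ up to $O(\delta^4)$, so the difference is $O(\delta^4)$. ∎

## 7. Proof of Theorem 2

### Parts (a) and (b)

By compactness it suffices to consider a sequence $\delta\to0$ of eigenvalues $\lambda_\delta\to\mu\in K$ with unit eigenvectors $x$. Let $\phi$ be given by Lemma 5.

For (a), we claim that $\phi=0$. This is clear if $\mu\notin\operatorname{spec}A$. Otherwise, take the quasimode of accuracy $\delta^{N+1}$, normalized as in Step 1 of Proposition 6. Symmetry gives
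$$(H-\lambda_\delta)\Phi^+x=-R^+x=O(\delta^{N+1}).$$
Since $\operatorname{dist}(\lambda_\delta,\operatorname{spec}H)\ge\delta^N/2$, we get $\Phi^+x\to0$, and the claim follows.

Thus $\|v\|_D\to0$, $\mu\in\Sigma$, and eventually $\kappa[x,x]>0$. Together with (R), this proves (a).

For (b), if $\kappa=1$ then (3) gives $\liminf[x,x]>0$. In the isolated case there are two possibilities. If $\phi=0$, then eventually $\kappa[x,x]>0$. Otherwise $\mu$ is a positive eigenvalue of $A$, and Proposition 6(i) gives $[x,x]>0$. In all these situations (R) applies.

The only remaining case is a Dirichlet obstacle with $\kappa=-1$. There the bound on imaginary parts follows from (a), because the $c_{j,k}$ are real.

### Part (c)

By density we may assume that $\lambda\in\Sigma\setminus\operatorname{spec}A$. By Proposition 6(iii), it is enough to construct, for each $\eta>0$ and all small $\delta$, a nonzero $x\in\operatorname{dom}T$ with
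$$\|(T-\lambda)x\|\le(\eta/c_0+o(1))\|x\|.\tag{21}$$
We use a surface wave with tangential frequency of order $\delta^{-1}\log(1/\delta)$.

**The frequency.** Fix $y_0\in\Gamma$ and put $p(s)=\lambda g(y_0)^2(1-n_0(y_0,s))$. Since $\lambda\in\Sigma$, the function $\beta p$ is bounded below by a positive constant on $(0,\theta)$. Hence $\beta\int_0^1p(\sigma)e^{-2\ell\sigma}d\sigma$ is comparable to $1/\ell$ for large $\ell$. By the intermediate value theorem there is $\ell\in[\frac12\log\frac1\delta,\,2\log\frac1\delta]$ with
$$\beta e^{-2\ell}=\frac{\delta^2}{2\ell}\int_0^1p(\sigma)e^{-2\ell\sigma}\,d\sigma.\tag{22}$$
In particular $e^{-\ell}\le C\delta$.

Choose a smooth real $\varphi$ near $y_0$ with $g|\nabla_\Gamma\varphi|=1$. The distance from a nearby point, in the metric of $\Gamma$ multiplied by $g^{-2}$, has this property. Choose $0\ne a\in C^\infty(\Gamma)$ supported so close to $y_0$ that, for small $\delta$,
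$$|g^{-2}p-\lambda q|\le\eta\quad\text{on }\operatorname{supp}a\times(0,1).$$
All amplitudes below are supported over $\operatorname{supp}a$. We write $\tilde O(r)$ for a function of $(y,s)$ whose $C^k$ norm is at most $C_k\ell^{C_k}r$ for every $k$.

Let $\omega=e^{i\ell\varphi/\delta}$. By (15), for $0\le s\le4$,
$$\omega^{-1}\delta^2g^2(\Delta+\lambda)\,\omega=\partial_s^2-\ell^2+\delta Y,$$
where $Y$ is a second-order operator with $\tilde O(1)$ coefficients.

**Two approximate free waves.** Put $a_\pm=a_{\pm,0}+\delta a_{\pm,1}+\delta^2a_{\pm,2}$, where $a_{\pm,0}=a$ and
$$(\partial_s^2\pm2\ell\partial_s)a_{\pm,j}=-e^{\mp\ell s}Y(e^{\pm\ell s}a_{\pm,j-1}),\qquad j=1,2.$$
Impose $\partial_sa_{+,j}=0$ at $s=0$ and $\partial_sa_{-,j}=0$ at $s=4$. With these choices the integrating factors are at most $1$. So $a_{\pm,j}=\tilde O(1)$, provided the remaining free values $a_{\pm,j}|_{s=1}$ are $\tilde O(1)$. Then
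$$(\partial_s^2-\ell^2+\delta Y)(e^{\pm\ell s}a_\pm)=e^{\pm\ell s}\tilde O(\delta^3).\tag{23}$$

For the function $\omega(e^{-\ell s}a_-+\beta e^{\ell(s-2)}a_+)$, the Dirichlet condition at $s=1$ reads $a_+=a_-$. The Neumann condition reads
$$\ell(a_+-a_-)+\partial_s(a_++a_-)=\delta\big(\delta Z+i\ell(Z\varphi)\big)(a_++a_-).$$
Take $a_{-,j}|_{s=1}=0$. Choose $a_{+,j}|_{s=1}=\tilde O(1)$, successively for $j=1,2$, so that the relevant condition holds up to $\tilde O(\delta^3)$.

**The effect of the contrast.** For $0\le s\le1$ let
$$F(s)=-\frac{\delta^2}{2\ell}\int_0^1e^{-\ell|s-\sigma|}p(\sigma)e^{-\ell\sigma}\,d\sigma .$$
Then
$$F''-\ell^2F=\delta^2pe^{-\ell s},\qquad \ell|F|+|F'|\le C\delta^2e^{-\ell s}.$$
By (22), $F(0)=-\beta e^{-2\ell}$ and $F'(0)=-\beta\ell e^{-2\ell}$.

Let $\chi(s)$ be smooth, equal to $1$ on $[0,3]$ and to $0$ near $4$. Define
$$v=\omega\chi e^{-\ell s}a_-,\qquad u=\omega\big(\beta e^{\ell(s-2)}a_++aF+f\big),\qquad w=v+u\ \text{ on }L,$$
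with $v$ extended by zero to $\Omega$ and $f$ still to be chosen.

For $f=0$, all boundary conditions hold up to $\tilde O(\delta^3)$ once the factor $\omega$ is removed. At $s=0$, the leading Cauchy data of $u$ cancel, leaving $e^{-2\ell}\tilde O(\delta)$. At $s=1$, the term $aF$ contributes $\tilde O(\delta^2e^{-\ell})$. We can therefore choose $f=\tilde O(\delta^3)$, a cubic polynomial in $s$, so that all boundary conditions hold exactly. In the Neumann case we take $f|_{s=1}=0$ and adjust $\partial_sf|_{s=1}$. Thus $x=(v,w)\in\operatorname{dom}T$.

**The error.** Use (23), the equation for $F$, and the bound $e^{-\ell s}\le C\delta^3$ on the support of $\chi'$. In the supremum norm we obtain
$$
\begin{aligned}
(\Delta+\lambda)v&=O(\delta\ell^C),\\
(\Delta+\lambda)u&=g^{-2}p\,\omega ae^{-\ell s}+O(\delta\ell^C),\\
w&=\omega ae^{-\ell s}+O(\delta\ell^C).
\end{aligned}
$$
Consequently
$$(\Delta+\lambda n)w=(g^{-2}p-\lambda q)w+O(\delta\ell^C).$$
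The remainders are supported on a set of measure $O(\delta)$, so their $L^2$ norms are $O(\delta^{3/2}\ell^C)$. On the other hand, $\|w\|_L\ge c\,(\delta/\ell)^{1/2}$ with $c>0$ independent of $\delta$. This proves (21), and hence (c). ∎
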